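\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\Ring}{\mathsf{R}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\Ifrak}{\mathfrak{I}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
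\title[Stratifications of modular categories $\mathcal{O}$]{A short proof of the stratification theorem for modular categories $\mathcal{O}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Losev's theorem that the modular category $\OCat$ of a quantized symplectic resolution is standardly stratified, and that its strata, standard objects and proper standard objects come from the category $\OCat$ in characteristic $0$ by reduction mod $p\gg 0$. We build the stratification over $\Z_{(p)}$, where the required injectivity statements can be checked over $\Q$. The argument works for a torus of any dimension, needs no congruence condition on $p$, and also covers some singular parameters.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to give an elementary proof of the main result of \cite{L}.

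\subsection{Representations in characteristic $0$}
Let $X$ be a conical symplectic resolution, and let a torus $T$ act on it in a Hamiltonian way so that $X^T$ is finite. Fix a generic one-parameter subgroup $\nu$ of $T$. A class $\lambda\in H^2(X,\Q)$ determines a filtered quantization $\A_\lambda$ of $\C[X]$. The finitely generated $T$-equivariant $\A_\lambda$-modules whose $\nu$-weights are bounded above form the equivariant version $\OCat^T_\nu(\A_\lambda)$ of the category $\OCat$ from \cite{BLPW}.

When $\lambda$ is regular, the simple objects are indexed by pairs $\tau=(x,\kappa)$ of a fixed point and a character of $T$. Let $h\in \A_\lambda$ be the quantum Hamiltonian of $\nu$. The difference between the $\nu$-degree and $h$ acts on the simple object indexed by $\tau$ as a scalar $\ell(\tau)$, which we call its {\it level}. All levels lie in $\frac1d\Z$ for some $d>0$, and the category splits according to the level.

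\subsection{Representations in characteristic $p\gg0$}
Let $\F=\overline{\F}_p$. The modular category $\tilde{\OCat}$ consists of the finite dimensional $T$-equivariant modules over the reduction $\A_{\lambda,\F}$. Its simple objects have the same labels as before. However, levels that differ by a multiple of $q=p/d$ can no longer be separated. Write $\tau\preceq\sigma$ if $\ell(\sigma)-\ell(\tau)\in q\Z_{\geqslant 0}$. Losev proved in \cite[Theorem 9.4]{L} that
\begin{itemize}
\item[(i)] the pre-order $\preceq$ makes the interval subquotients of $\tilde{\OCat}$ standardly stratified;
\item[(ii)] the strata are, as highest weight categories, reductions mod $p$ of summands of $\OCat^T_\nu(\A_\lambda)$;
\item[(iii)] the standard and proper standard objects are the reductions of the indecomposable projective and of the simple objects of $\OCat^T_\nu(\A_\lambda)$.
\end{itemize}
Our Theorem \ref{Thm:main} establishes (i)--(iii) for a class of graded algebras, and Corollary \ref{Cor:Losev} recovers the statement of \cite{L}.

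\subsection{The proof}
The argument in \cite{L} starts by showing that $\tilde{\OCat}$ is highest weight. This uses flatness of Verma modules and Tor vanishing over the parameter space, together with finiteness of the homological dimension of integral forms. The stratification is then deduced from base change for higher Ext's, derived adjoint functors, contravariant duality, and a criterion from \cite{CWR}. We do not know of another proof in the literature.

We use none of these tools and construct the stratification first. Let $P$ be an integral form of a projective generator of the category $\OCat$, and let $B$ be its opposite endomorphism algebra. Let $V$ be a block component of a free module over $\Z_{(p)}$, truncated at the level $s$. The bottom layer of $V$ is the image of the evaluation map
$$P\otimes_B\HOM(P,V)[s]\rightarrow V,$$
where $[s]$ denotes the part of level $s$. Generic freeness, applied to one cyclic right module for each fixed point, shows that the source is a sum of shifted summands of $P$, for all $V$ at once. So the source is torsion free. The map is injective over $\Q$, where it is the inclusion of a direct summand. Hence it is injective, and reduction mod $p$ gives the standard filtrations of the projectives. Regularity of $\lambda$ is needed only at the end, for the claims about highest weight structures.

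\subsection{Earlier work}
The observation that the summands of the category $\OCat$ move far apart modulo a large prime is Losev's, see \cite[Lemma 9.2]{L}, and it is our starting point as well. Truncated free modules go back to \cite{BGG}. They are studied for general algebras with an inner grading in \cite{MNT}, and they appear in \cite[Section 8]{L}. Generic freeness is also used in \cite{L}. Describing a layer by an injective multiplication map is the usual approach to heredity and stratifying ideals, see \cite{CPS,CPS2}. The material of Section \ref{S_prelim} is known, cf. \cite{BLPW,MNT}. We include the short proofs, so that no result of \cite{L} is used.

\section{Preliminaries on categories $\OCat$}\label{S_prelim}
\subsection{Highest weight and standardly stratified structures}
Let $\Cat$ be an abelian category over a field, with enough projectives and all objects of finite length. Assume that its simple objects $L(\tau)$ have only scalar endomorphisms. Let $\preceq$ be a pre-order on the labels whose strict chains have bounded length. An equivalence class $\xi$ gives Serre subcategories $\Cat_{\prec\xi}\subset\Cat_{\preceq\xi}$ and the {\it stratum} $\Cat_\xi=\Cat_{\preceq\xi}/\Cat_{\prec\xi}$. Following \cite[Section 2]{LW}, we call $\Cat$ {\it standardly stratified} if two conditions hold.
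\begin{itemize}
\item[(SS1)] Each quotient functor $\Cat_{\preceq\xi}\rightarrow\Cat_\xi$ has an exact left adjoint. Its values on the indecomposable projectives and on the simples are called {\it standard} and {\it proper standard} objects.
\item[(SS2)] The projective cover of $L(\tau)$ maps onto the standard object labelled by $\tau$, and the kernel is filtered by standard objects with labels $\sigma\succ\tau$.
\end{itemize}
As in \cite{L}, infinitely many labels are allowed. This matters only for $\dim T>1$.

The category $\Cat$ is {\it highest weight} for a partial order $\leqslant$ if the projective cover of each $L(\tau)$ has a quotient $\Delta(\tau)$ with the following properties. The kernel is filtered by $\Delta(\sigma)$'s with $\sigma>\tau$. The composition factors of $\Delta(\tau)$ are $L(\tau)$, once, and some $L(\sigma)$ with $\sigma<\tau$. This is the case of the previous definition where all strata are categories of vector spaces.

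We need two standard facts about a Serre subcategory $\mathcal{N}$ of an abelian category $\M$, see \cite[Chapter III]{Ga}.
\begin{itemize}
\item[(Q1)] Let an exact functor $\pi:\M\rightarrow\mathcal{D}$ have a left adjoint such that the unit is an isomorphism. Then $\pi$ identifies $\M/\ker\pi$ with $\mathcal{D}$. If $\mathcal{N}\subset\ker\pi$, the adjunction descends to $\M/\mathcal{N}$.
\item[(Q2)] Let $V\in\M$ be projective, with no nonzero maps to objects of $\mathcal{N}$. Then $V$ is projective in $\M/\mathcal{N}$, and $\Hom(V,M)$ is the same in $\M$ and in $\M/\mathcal{N}$.
\end{itemize}

\subsection{Assumptions}\label{SS_assum}
Let $\Xf$ be a lattice with a homomorphism $\deg:\Xf\rightarrow\Z$. In the application, $\Xf$ is the character lattice of $T$ and $\deg=\langle\nu,\bullet\rangle$. Let $\Ring$ be a finite localization of $\Z$, and let $A$ be an $\Xf$-graded $\Ring$-algebra. The subscripts $\Q$ and $\F$ denote base change.

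Modules are $\Xf$-graded unless stated otherwise. We write $M_\kappa$ for the component of {\it weight} $\kappa$ and $M^n=\bigoplus_{\deg\kappa=n}M_\kappa$ for the component of {\it degree} $n$. We call $M$ {\it bounded} if $M^n=0$ for $n\gg0$. The symbols $\Hom$ and $\Ext$ refer to the category of graded modules. By $\HOM$ we denote the graded space of homomorphisms of all weights.

Set $\Ca=A^0/\sum_{i>0}A^{-i}A^i$. We assume the following.
\begin{itemize}
\item[(A1)] $A$ has a $\Z_{\geqslant0}$-filtration such that $\gr A$ is a finitely generated commutative $\Ring$-algebra.
\item[(A2)] There is $h\in A_0$ with $[h,a]=ia$ for all $a\in A^i$.
\item[(A3)] The algebra $\Ca_\Q$ is finite dimensional, and its simple modules are one-dimensional.
\end{itemize}
Let $\Xi$ be the finite set of algebra homomorphisms $x:\Ca_\Q\rightarrow\Q$. They vanish on the elements of nonzero weight, because those are nilpotent. Put $c(x)=x(h)$ and $D=\max_x|c(x)|$, and let $d>0$ be a common denominator of the numbers $c(x)$.

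By (A1), the algebra $A$ and its base changes are Noetherian on both sides. We will use two principles.

{\it Spreading out}. For finitely generated modules, $\Hom$ commutes with localization of $\Ring$, and $M_\Q=0$ implies that a nonzero integer kills $M$. So any finite list of homomorphisms, identities and exact sequences between the modules $M_\Q$ is defined over a finite localization of $\Ring$.

{\it Generic freeness}. A finitely generated left or right $A$-module $M$, graded or not, becomes $\Ring$-free after a finite localization of $\Ring$. Indeed, for a good filtration this holds for the $\gr A$-module $\gr M$ by Grothendieck's lemma, \cite[Theorem 14.4]{E}. Submodules of free $\Ring$-modules are free, so the components of $\gr M$ are free, and then so is $M$.

We will localize $\Ring$ finitely many times. All constructions commute with this.

\subsection{Verma modules and levels}
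The $\Ring$-module $\Ca$ is a summand of $A/AA^{>0}$. So we may assume that $\Ca$ is free of finite rank, that $\Xi$ defines a surjection $\Ca\rightarrow\Ring^\Xi$ with nilpotent kernel, and that $d$ is invertible in $\Ring$.

A {\it label} is a pair $\tau=(x,\kappa)\in\Xi\times\Xf$. We set $\deg\tau=\deg\kappa$ and define the {\it level} $\ell(\tau)=\deg\kappa-c(x)\in\frac1d\Z$. Thus
\begin{equation}\label{eq:window}
\ell(\tau)-D\leqslant\deg\tau\leqslant\ell(\tau)+D.
\end{equation}
The Verma module is $\Delta(\tau)=A\otimes_{A^{\geqslant0}}\Ring$, where $A^{\geqslant 0}$ acts on $\Ring$ through $x$ and $\Ring$ has weight $\kappa$. Its top degree component is $\Ring$.

The top degree component of a nonzero bounded module is a $\Ca$-module. It contains a nonzero weight vector killed by the nilpotent kernel of $\Ca\rightarrow\Ring^\Xi$. This proves the following.
\begin{itemize}
\item[($*$)] A nonzero bounded module with top degree $n$ receives a nonzero map from some $\Delta(\tau)$ with $\deg\tau=n$.
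\end{itemize}
So, after base change to a field, the simple bounded modules are exactly the unique simple quotients of the Verma modules. They are pairwise non-isomorphic and have only scalar endomorphisms.

Let $E$ act on $M^n$ as $n-h$. By (A2), this is a functorial endomorphism of the module $M$. It acts on $\Delta(\tau)$ by $\ell(\tau)$. Choose $N$ so that $f(t)=\prod_x(t-c(x))^N$ satisfies $f(h)=0$ in $\Ca$. If $M$ has degrees $\leqslant b$, where $b\in\Z$, then the submodule $f(b-E)M$ has degrees $\leqslant b-1$. By iteration, $\prod_{j=n}^bf(j-E)$ kills $M^n$. Hence:
\begin{itemize}
\item[($**$)] Each vector of a bounded module is killed by a product of operators $E-s$ with $s\in\frac1d\Z$.
\end{itemize}

For a real number $b$, let $\tr_bM=M/AM^{>b}$ be the largest quotient of $M$ with degrees $\leqslant b$. Let $A1_\mu$ be the free module on a generator of weight $\mu$, and put $Q_b(\mu)=\tr_b(A1_\mu)$. Then
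\begin{equation}\label{eq:Q}
\Hom(Q_b(\mu),M)=M_\mu\quad\text{if $M$ has degrees }\leqslant b.
\end{equation}
So $Q_b(\mu)$ is projective among such modules. It is zero when $b<\deg\mu$.

\subsection{Category $\OCat$ over $\Q$}
Let $\OCat_\Q$ be the category of finitely generated bounded $A_\Q$-modules, and let $L_\Q(\tau)$ be its simple objects. By ($**$), every $M\in\OCat_\Q$ is a finite direct sum of the generalized eigenspaces $M[s]$ of $E$. We say that $M[s]$ has level $s$.

\begin{Lem}\label{Lem:O}
\begin{enumerate}
\item Every $M\in\OCat_\Q$ has finite length, and all $M^n$ are finite dimensional.
\item The objects $Q_{s+D}(\mu)_\Q[s]$ are projective in $\OCat_\Q$.
\item For $\tau=(x,\kappa)$, the object $L_\Q(\tau)$ has a projective cover $P_\Q(\tau)$, which is a direct summand of $Q_{\ell(\tau)+D}(\kappa)_\Q$.
\end{enumerate}
\end{Lem}
\begin{proof}
The right ideal $A^nA$ is finitely generated, so $A^n$ is a finitely generated right $A^0$-module. Hence $(A/AA^{>0})^n$ is a finitely generated right $\Ca$-module, and $\dim\Delta_\Q(\tau)^n<\infty$. By ($*$) and the Noetherian property, $M$ has a finite filtration by quotients of Verma modules. So $\dim M^n<\infty$.

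By ($*$) and (\ref{eq:window}), the top degree of a nonzero object of level $s$ lies in $[s-D,s+D]$. So the length of $M[s]$ is at most $\sum_{|n-s|\leqslant D}\dim M^n$, which proves (1). It also follows from (\ref{eq:Q}) that $Q_{s+D}(\mu)_\Q[s]$ represents the exact functor $M\mapsto M[s]_\mu$. This gives (2) and (3).
\end{proof}

\subsection{Regular parameters}
Each $x\in\Xi$ is also a character of $A_\Q^{\leqslant0}$. Let $\nabla_\Q(x,\kappa)$ be the restricted dual of the right Verma module $\Q_x\otimes_{A_\Q^{\leqslant0}}A_\Q$, graded so that its top component has weight $\kappa$. The space $\Hom(M,\nabla_\Q(x,\kappa))$ is dual to $(\Q_x\otimes_{A_\Q^{\leqslant0}}M)_\kappa$. So a nonzero $M\in\OCat_\Q$ with top degree $n$ has a nonzero map to some $\nabla_\Q(\sigma)$ with $\deg\sigma=n$.

We say that $A$ is {\it regular} if
\begin{itemize}
\item[(R)] $\Ca_\Q=\Q^\Xi$ and $\Ext^2_{A_\Q}(\Delta_\Q(\tau),\nabla_\Q(\sigma))=0$ for all $\tau,\sigma$.
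\end{itemize}
Both conditions are part of the definition of a regular parameter in \cite[Section 4.5]{L}. The next lemma says that $\OCat_\Q$ is then highest weight, cf. \cite[Section 5.2]{BLPW} and \cite[Section 3.2]{BGS}.

\begin{Lem}\label{Lem:flag}
If $A$ is regular, then the kernel of $P_\Q(\tau)\twoheadrightarrow\Delta_\Q(\tau)$ is filtered by modules $\Delta_\Q(\sigma)$ with $\ell(\sigma)=\ell(\tau)$ and $\deg\sigma>\deg\tau$.
\end{Lem}
\begin{proof}
Let $\tau=(x,\kappa)$. For integers $b\leqslant\ell(\tau)+D$, put $P_b=\tr_bP_\Q(\tau)$. This is a summand of $Q_b(\kappa)_\Q$. It vanishes for $b<\deg\tau$ and equals $P_\Q(\tau)$ for the largest $b$. We show by induction that $K=\ker(P_b\rightarrow P_{b-1})$ is a direct sum of Verma modules with top degree $b$. This suffices, because $P_{\deg\tau}$ has simple head $L_\Q(\tau)$.

The module $K$ is generated by the semisimple $\Ca_\Q$-module $K^b$. So there is a surjection $F\rightarrow K$ from such a direct sum that is bijective in degree $b$. Suppose that its kernel is nonzero. Then the kernel has a nonzero map to some $\nabla=\nabla_\Q(\sigma)$ with $\deg\sigma<b$. Since $\Hom(F,\nabla)=0$, we get $\Ext^1(K,\nabla)\neq0$. But $\Ext^1(P_b,\nabla)=0$ by (\ref{eq:Q}), and $\Ext^2(P_{b-1},\nabla)=0$ by (R) and induction. This is a contradiction.
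\end{proof}

\section{$\Ring$-forms}\label{S_forms}
\subsection{Forms of projective and simple objects}
Choose a finitely generated $A$-submodule $P(x,0)$ spanning $P_\Q(x,0)$, and let $P(x,\kappa)$ be its shift by $\kappa$. After a finite localization of $\Ring$, the following hold for all $\tau=(x,\kappa)$.
\begin{itemize}
\item[(F1)] $P(\tau)$ is a direct summand of $Q_{\ell(\tau)+D}(\kappa)$.
\item[(F2)] $P(\tau)$ and $\Delta(\tau)$ are free over $\Ring$, and $P(\tau)\twoheadrightarrow\Delta(\tau)$. If $A$ is regular, the kernel is filtered by $\Delta(\sigma)$'s with $\ell(\sigma)=\ell(\tau)$ and $\deg\sigma>\deg\tau$.
\end{itemize}
Indeed, it is enough to treat the finitely many labels $(x,0)$. For them we spread out Lemmas \ref{Lem:O} and \ref{Lem:flag} and use generic freeness.

Set $P=\bigoplus_xP(x,0)$ and $B=\HOM(P,P)^{opp}$, with idempotents $e_x\in B$. Let $B(x,\kappa)$ be the module $Be_x$ with generator in weight $\kappa$. Then
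$$P\otimes_BB(\tau)=P(\tau),\qquad\HOM(P,P(\tau))=B(\tau).$$
By Lemma \ref{Lem:O}, $B_\Q$ is finite dimensional. The functors $\HOM(P_\Q,\bullet)$ and $P_\Q\otimes_{B_\Q}\bullet$ are mutually inverse equivalences between $\OCat_\Q$ and the category of finite dimensional graded $B_\Q$-modules.

Since $B$ embeds into a finite sum of copies of $P$, it is free of finite rank over $\Ring$. Let $\rf\subset B$ be the annihilator of the one-dimensional modules $\HOM(P_\Q,L_\Q(\tau))$. This is a graded nilpotent ideal. The subring $B/\rf\subset\Q^\Xi$ contains all $e_x$ and is finite over $\Ring$, so $B/\rf=\Ring^\Xi$. Define
$$L(\tau)=P\otimes_B\big(B(\tau)/\rf B(\tau)\big).$$
By generic freeness, we may assume that $P/P\rf=\bigoplus_xL(x,0)$ is free over $\Ring$. Then $L(\tau)$ is a lattice in $L_\Q(\tau)$. Any other finitely generated lattices in $P_\Q(\tau)$ and $L_\Q(\tau)$ become isomorphic to ours after a finite localization. So the choices do not matter for $p\gg0$.

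For a $B$-module $N$, put $N_{(x,\kappa)}=e_xN_\kappa$. The space $B(\tau)_\sigma=\Hom(P(\sigma),P(\tau))$ vanishes unless $\ell(\sigma)=\ell(\tau)$. Hence $N$ is the direct sum of the submodules $N[s]=\bigoplus_{\ell(\tau)=s}N_\tau$. For an $A$-module $M$, define the $B$-module
$$\pi_sM=\HOM(P,M)[s]=\bigoplus_{\ell(\tau)=s}\Hom(P(\tau),M).$$
For $M\in\OCat_\Q$, it corresponds to $M[s]$ under the equivalence above.

\subsection{Projectivity over $B$}
We use a version of the local criterion of flatness.

\begin{Lem}\label{Lem:crit}
Let $H$ be a $B$-module such that $H/\rf H$ is free over $\Ring$ and $\Tor_1^{B_\Q}(B_\Q/\rf_\Q,H_\Q)=0$. Then $H$ is a direct sum of modules $B(\tau)$. The analogous claim holds for right modules.
\end{Lem}
\begin{proof}
Lift bases of the free $\Ring$-modules $(H/\rf H)_\tau$. This gives a map $F\rightarrow H$ from a direct sum of $B(\tau)$'s that is bijective modulo $\rf$. It is surjective because $\rf$ is nilpotent. Let $K$ be its kernel. The Tor vanishing gives $K_\Q=\rf K_\Q$, so $K_\Q=0$. Since $F$ is torsion free, $K=0$.
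\end{proof}

The point of the next proposition is that one localization serves all $s$ and $\mu$.

\begin{Prop}\label{Prop:proj}
After a finite localization of $\Ring$, the following hold.
\begin{enumerate}
\item $P$ is a projective right $B$-module.
\item For all $s\in\frac1d\Z$ and $\mu\in\Xf$, the module $\pi_sQ_{s+D}(\mu)$ is a finite direct sum of modules $B(\tau)$ with $\ell(\tau)=s$.
\end{enumerate}
\end{Prop}
\begin{proof}
The functor $P_\Q\otimes_{B_\Q}\bullet$ is exact and $P/P\rf$ is $\Ring$-free. So (1) follows from Lemma \ref{Lem:crit}.

Let $H=\pi_sQ_{s+D}(\mu)$. By Lemma \ref{Lem:O}, $H_\Q$ is finite dimensional and projective. So for (2) it remains to make all the modules $H/\rf H$ free over $\Ring$. To do this, we sum over $\mu$ and put
$$U=\bigoplus_{\mu\in\Xf}Q_{s+D}(\mu)=\tr_{s+D}\Big(\bigoplus_{\mu\in\Xf}A1_\mu\Big).$$
For $a\in A_\gamma$, set $(u1_\mu)a=ua1_{\mu-\gamma}$. This is a right action of $A$ on $\bigoplus_\mu A1_\mu$ by weight preserving endomorphisms of the left module. So it descends to $U$. Each weight space $U_\kappa$ is a cyclic right $A$-module, generated by $1_\kappa$.

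Let $\tau=(x,\kappa)$ have level $s$. By (F1) and (\ref{eq:Q}), the right $A$-module $(\pi_sU)_\tau=\Hom(P(\tau),U)$ is a summand of $U_\kappa$. The actions of $A$ and $B$ on $\pi_sU$ commute. Therefore
$$N(\tau)=(\pi_sU/\rf\,\pi_sU)_\tau$$
is a cyclic right $A$-module. The shift by $\kappa$ takes $Q_b(\mu)$ to $Q_{b+\deg\kappa}(\mu+\kappa)$, and so it identifies $N(x,0)$ with $N(x,\kappa)$. By generic freeness, one finite localization makes all $N(\tau)$ free over $\Ring$. Since $H/\rf H$ is a summand of $\bigoplus_{\ell(\tau)=s}N(\tau)$, it is free as well.
\end{proof}

\section{Reduction to characteristic $p$}
\subsection{Assumptions on $p$}\label{SS_p}
Fix a prime $p$ that is not invertible in the ring $\Ring$ obtained in Section \ref{S_forms} and satisfies
$$q:=p/d>2D.$$
This excludes finitely many primes. From now on we replace $\Ring$ with $\Z_{(p)}$, and we put $\F=\overline{\F}_p$.

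For $s,s'\in\frac1d\Z$, write $s\preceq s'$ if $s'-s\in q\Z_{\geqslant0}$. Define a pre-order and a partial order on labels by
\begin{align*}
\tau\preceq\sigma&\iff\ell(\tau)\preceq\ell(\sigma),\\
\tau<\sigma&\iff\ell(\sigma)-\ell(\tau)\in q\Z\text{ and }\deg\tau<\deg\sigma.
\end{align*}
By (\ref{eq:window}) and $q>2D$, they are compatible:
\begin{equation}\label{eq:compat}
\tau\prec\sigma\ \Rightarrow\ \tau<\sigma\ \Rightarrow\ \tau\preceq\sigma.
\end{equation}

If $s-s'\notin q\Z$, then $s-s'$ is a unit of $\Z_{(p)}$. By ($**$) and the Chinese remainder theorem, every bounded module therefore splits functorially into {\it blocks} indexed by the cosets $s+q\Z$. The block $s+q\Z$ consists of the vectors killed by a product of operators $E-s'$ with $s'\in s+q\Z$.

Let $\G_s$ be the category of $A$-modules in the block $s+q\Z$ that have degrees $\leqslant s+D$. It contains $\G_{s-q}$ as a Serre subcategory.

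\begin{Lem}\label{Lem:gap}
The modules $P(\tau)$ with $\ell(\tau)=s$ are projective in $\G_s$. The kernel of the exact functor $\pi_s$ on $\G_s$ is $\G_{s-q}$.
\end{Lem}
\begin{proof}
Let $\tau=(x,\kappa)$ have level $s$. A power of $E-s$ kills $P(\tau)$, so the first claim follows from (F1) and (\ref{eq:Q}). If $M\in\G_{s-q}$, then $\Hom(P(\tau),M)\subset M_\kappa=0$, because $\deg\kappa\geqslant s-D>s-q+D$.

Now let $M\in\G_s$ have top degree $n>s-q+D$. By ($*$) and (F2), there is a nonzero map $P(\sigma)\rightarrow M$ with $\deg\sigma=n$. Then $\ell(\sigma)\in s+q\Z$, and $s-q<\ell(\sigma)\leqslant s+2D<s+q$ by (\ref{eq:window}). So $\ell(\sigma)=s$ and $\pi_sM\neq0$.
\end{proof}

On $\G_s$ the functor $\pi_s$ is exact, $\Ring$-linear and commutes with direct sums. Hence it commutes with $\F\otimes_\Ring\bullet$. In particular, for $\ell(\tau)=s$ we have
\begin{equation}\label{eq:bc}
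\pi_sP_\F(\tau)=B_\F(\tau),\qquad\pi_s\Delta_\F(\tau)=\F\otimes_\Ring\HOM(P,\Delta(\tau)).
\end{equation}

\subsection{Filtrations on truncated free modules}
Let $V_s(\mu)$ be the component of $Q_{s+D}(\mu)$ in the block $s+q\Z$. It represents the functor $M\mapsto M_\mu$ on $\G_s$. Its largest quotient lying in $\G_{s-q}$ is $V_{s-q}(\mu)$. The next proposition is the heart of the proof.

\begin{Prop}\label{Prop:key}
There is an exact sequence
$$0\rightarrow J_s(\mu)\rightarrow V_s(\mu)\rightarrow V_{s-q}(\mu)\rightarrow0,$$
where $J_s(\mu)$ is a finite direct sum of modules $P(\tau)$ with $\ell(\tau)=s$. It stays exact after base change to $\F$.
\end{Prop}
\begin{proof}
Write $V=V_s(\mu)$ and consider the evaluation map
$$\varepsilon:J_s(\mu):=P\otimes_B\pi_sV\rightarrow V.$$
We have $\pi_sV=\pi_sQ_{s+D}(\mu)$. So, by (2) of Proposition \ref{Prop:proj}, $J_s(\mu)$ has the required form. In particular, it is torsion free. Over $\Q$, the map $\varepsilon$ is the inclusion of the summand $V_\Q[s]$ into $V_\Q$. Hence $\varepsilon$ is injective.

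The image of $\varepsilon$ is the sum of the images of all maps $P(\tau)\rightarrow V$ with $\ell(\tau)=s$. These $P(\tau)$ are projective in $\G_s$, so the cokernel of $\varepsilon$ is the largest quotient of $V$ killed by $\pi_s$. By Lemma \ref{Lem:gap}, it is $V_{s-q}(\mu)$.

Finally, $V_{s-jq}(\mu)=0$ for $j\gg0$. By induction, the exact sequences show that all $V_s(\mu)$ are free over $\Ring$. The last claim follows.
\end{proof}

\subsection{Modular categories $\OCat$}
Assume from now on that $A_\F$ is a finite module over its center $Z$. Let $\tilde{\OCat}$ be the category of finite dimensional graded $A_\F$-modules. Let $\M_s$ be the category of finitely generated $A_\F$-modules that lie in $\G_s$.

Denote the simple quotient of $\Delta_\F(\tau)$ by $\underline{L}(\tau)$. By (\ref{eq:window}), it lies in $\M_s$ if and only if $\ell(\tau)\preceq s$.

\begin{Lem}\label{Lem:fd}
Let $M\in\M_s$. Then all $M^n$ are finite dimensional. For every $s'\preceq s$, the module $M$ has a submodule of finite codimension that lies in $\M_{s'}$.
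\end{Lem}
\begin{proof}
The module $M$ is a quotient of a finite sum of modules $V_s(\mu)_\F$. By Proposition \ref{Prop:key}, these have finite filtrations by modules $P_\F(\tau)$. Also $\dim P_\F(\tau)^n=\dim P_\Q(\tau)^n<\infty$ by (F2). This proves the first claim.

The center $Z$ is graded, and $M$ is generated over $Z$ by finitely many weight vectors. So the degrees of $M/Z^{<-j}M$ are bounded on both sides, and this module is finite dimensional. For $j\gg0$, the submodule $Z^{<-j}M$ lies in $\M_{s'}$.
\end{proof}

In particular, the modules $\underline{L}(\tau)$ are finite dimensional, so they are the simple objects of $\tilde{\OCat}$. The Serre span $\tilde{\OCat}_{\preceq s}$ of those with $\ell(\tau)\preceq s$ equals $\tilde{\OCat}\cap\M_s$.

By an {\it interval} we mean a set of labels $\Ifrak=\{\tau\mid s_1\prec\ell(\tau)\preceq s_2\}$, where $s_1\prec s_2$. The natural functor
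\begin{equation}\label{eq:quot}
\tilde{\OCat}_\Ifrak:=\tilde{\OCat}_{\preceq s_2}/\tilde{\OCat}_{\preceq s_1}\longrightarrow\M_{s_2}/\M_{s_1}
\end{equation}
is an equivalence. Indeed, it is fully faithful because $\tilde{\OCat}_{\preceq s_2}$ is closed under subquotients in $\M_{s_2}$, and it is essentially surjective by Lemma \ref{Lem:fd}. So every $M\in\M_{s_2}$ defines an object $M_\Ifrak\in\tilde{\OCat}_\Ifrak$.

\section{Standardly stratified structures}
\subsection{Main result}
The reduction of $\OCat_\Q$ mod $p$ is, by definition, the category $\OCat_\F$ of finite dimensional graded $B_\F$-modules. It is the direct sum of the subcategories $\OCat_\F[s]$ of modules $N$ with $N=N[s]$. Its indecomposable projectives are the modules $B_\F(\tau)$. Their heads $\F_\tau$ are one-dimensional.

\begin{Thm}\label{Thm:main}
Let $A$ satisfy (A1)--(A3). Let $p$ be a sufficiently large prime such that $A_\F$ is finite over its center. Then the following hold for every interval $\Ifrak=\{\tau\mid s_1\prec\ell(\tau)\preceq s_2\}$.
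\begin{enumerate}
\item The pre-order $\preceq$ makes $\tilde{\OCat}_\Ifrak$ standardly stratified. For $\tau\in\Ifrak$, the standard object is $P_\F(\tau)_\Ifrak$ and the proper standard object is $L_\F(\tau)_\Ifrak$.
\item For $s_1\prec s\preceq s_2$, the functor $\pi_s$ identifies the stratum of level $s$ with $\OCat_\F[s]$, preserving the labels.
\item Suppose that $A$ is regular. Then $\tilde{\OCat}_\Ifrak$ is highest weight for $\leqslant$, with standard objects $\Delta_\F(\tau)_\Ifrak$. The category $\OCat_\F[s]$ is highest weight for $\leqslant$, and its standard objects are the reductions of those of $\OCat_\Q$. The equivalences in (2) are equivalences of highest weight categories.
\end{enumerate}
\end{Thm}

\subsection{Proof of Theorem \ref{Thm:main}}
We take $p$ as in Section \ref{SS_p} and work in $\M_{s_2}/\M_{s_1}$, using (\ref{eq:quot}). The stratum of level $s$ is $\M_s/\M_{s-q}$.

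{\it Step 1}. We describe the strata. By Lemma \ref{Lem:gap}, the functor $\pi_s$ is exact on $\M_s$ with kernel $\M_{s-q}$. It takes values in $\OCat_\F[s]$, since the modules $\pi_sV_s(\mu)_\F$ are finite dimensional. Its left adjoint
$$P_\F\otimes_{B_\F}\bullet:\OCat_\F[s]\rightarrow\M_s$$
is exact by (1) of Proposition \ref{Prop:proj}. It sends $B_\F(\tau)$ to $P_\F(\tau)$ and $\F_\tau$ to $L_\F(\tau)$. By (\ref{eq:bc}), the unit is an isomorphism on the projectives, hence on all objects. So (Q1) gives $\M_s/\M_{s-q}\cong\OCat_\F[s]$ together with (SS1).

For $\ell(\tau)=s$, the module $P_\F(\tau)$ is projective in $\M_s$. It has the same local endomorphism algebra as $B_\F(\tau)$, and it maps onto $\underline{L}(\tau)$ by (F2). So it is the projective cover of $\underline{L}(\tau)$ in $\M_s$, and $\pi_s\underline{L}(\tau)=\F_\tau$. This proves (2) and identifies the standard and proper standard objects.

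{\it Step 2}. We check (SS2). Let $\tau=(x,\kappa)\in\Ifrak$. The projective object $V_{s_2}(\kappa)_\F\in\M_{s_2}$ maps onto $\underline{L}(\tau)$. Its endomorphism algebra is finite dimensional by Lemma \ref{Lem:fd}. So one of its summands, $\hat{P}$, is a projective cover of $\underline{L}(\tau)$. For $M\in\M_{s_1}$ we have $\Hom(\hat{P},M)\subset M_\kappa=0$. By (Q2), $\hat{P}_\Ifrak$ is the projective cover of $\underline{L}(\tau)$ in $\tilde{\OCat}_\Ifrak$.

For $\ell(\tau)\preceq s\preceq s_2$, let $\hat{P}_s=\tr_{s+D}\hat{P}$. This is the largest quotient of $\hat{P}$ in $\M_s$, so it is the projective cover of $\underline{L}(\tau)$ there. By Step 1, we get a chain of surjections
$$\hat{P}=\hat{P}_{s_2}\twoheadrightarrow\hat{P}_{s_2-q}\twoheadrightarrow\ldots\twoheadrightarrow\hat{P}_{\ell(\tau)}=P_\F(\tau).$$
Truncation is additive. So, by Proposition \ref{Prop:key}, the kernel of $\hat{P}_s\rightarrow\hat{P}_{s-q}$ is a summand of $J_s(\kappa)_\F$. By the Krull--Schmidt theorem, it is a direct sum of modules $P_\F(\sigma)$ with $\ell(\sigma)=s$. This gives (SS2) and completes the proof of (1).

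{\it Step 3}. Let $A$ be regular. The filtrations in (F2) have $\Ring$-free quotients, so they survive base change to $\F$. Use them to refine the chain in Step 2. By (\ref{eq:compat}), we find that $\hat{P}$ maps onto $\Delta_\F(\tau)$ with kernel filtered by modules $\Delta_\F(\sigma)$, where $\sigma\in\Ifrak$ and $\sigma>\tau$. The kernel of $\Delta_\F(\tau)\rightarrow\underline{L}(\tau)$ has degrees $<\deg\tau$, so its composition factors in $\tilde{\OCat}_\Ifrak$ have labels $<\tau$. Thus $\tilde{\OCat}_\Ifrak$ is highest weight.

This applies, in particular, to the interval consisting of the single level $s$. By (\ref{eq:bc}), the equivalence $\pi_s$ sends its standard objects to the modules $\F\otimes_\Ring\HOM(P,\Delta(\tau))$. These are the reductions of the standard objects of $\OCat_\Q$. This proves (3). \qed

\subsection{Quantized symplectic resolutions}
We now match Theorem \ref{Thm:main} with \cite[Theorem 9.4]{L}. There $\dim T=1$, and $\nu$ identifies $\Xf$ with $\Z$. An alcove and one of its faces are used to select a regular rational parameter $\bar{\lambda}$. The theorem concerns an integral parameter $\lambda'$, which is an affine function of $p$ with constant term $\bar{\lambda}$ and is congruent to $\bar{\lambda}$ mod $p$.

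Take $A=\A_{\bar{\lambda},\Ring}$, so that $A_\F=\A_{\lambda',\F}$ and $\tilde{\OCat}=\tilde{\OCat}(\A_{\lambda',\F})$. Our hypotheses are among those under which that theorem is stated.
\begin{itemize}
\item By the assumptions of \cite[Section 6.1]{L}, $A$ is a filtered quantization of a finitely generated commutative $\Ring$-algebra, with a Hamiltonian action of $T$. This gives (A1) and (A2).
\item Regularity of $\bar{\lambda}$ includes the conditions that $\Ca_\C\rightarrow\C[X^T]$ is an isomorphism and that the higher Ext's from Verma modules to dual Verma modules vanish. The fixed points are assumed to be rational, so both conditions descend to $\Q$. Graded Ext's are summands of ungraded ones. This gives (A3) and (R), with $\Xi=X^T$.
\item The algebra $A_\F$ is finite over its center by the assumption on the $p$-center in \cite[Section 7.2]{L}.
\end{itemize}

The zero equivariant block of \cite{L} consists of the labels with $\kappa\equiv c(x)$ mod $p$, that is, with $\ell(x,\kappa)\in q\Z$. The other blocks are its shifts. The highest weight order there is our $\leqslant$. To define the pre-order, one views $\kappa$ as an affine function of $p$ with constant term $c(x)$ and compares the coefficients of $p$. This coefficient is $(\kappa-c(x))/p=\ell(x,\kappa)/p$. So the pre-order is our $\preceq$.

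Let $\beta=-s+\Z$. Forgetting the grading identifies the level $s$ part of $\OCat_\Q$ with the $h$-block $\OCat_\nu(\A_{\bar{\lambda},\Q})^\beta$ of the ungraded category $\OCat$. The grading is recovered from the generalized eigenspaces of $h$. The reduction $\OCat_\nu(\A_{\bar{\lambda},\F})^\beta$ is defined as the category of finite dimensional ungraded modules over $e_\beta B_\F e_\beta$, where $e_\beta=\sum_{c(x)\in\beta}e_x$. We write $\OCat_\nu(\A_{\bar{\lambda},\F})$ for the sum of these categories over all $\beta$.

\begin{Cor}[Losev]\label{Cor:Losev}
Let $p\gg0$ and $m>0$. Let $\Ifrak$ be the set of labels $(x,\kappa)$ in the zero block with $z-pm\leqslant\kappa<z$, where $z$ is the least weight occurring in some class of $\preceq$ in that block.
\begin{enumerate}
\item $\tilde{\OCat}(\A_{\lambda',\F})_\Ifrak$ is highest weight for $\leqslant$ and standardly stratified for $\preceq$, with standard objects $P_\F(\tau)_\Ifrak$ and proper standard objects $L_\F(\tau)_\Ifrak$.
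\item Its stratum of level $s$ is equivalent to $\OCat_\nu(\A_{\bar{\lambda},\F})^{-s+\Z}$ as a highest weight category. The sum of all strata is $\OCat_\nu(\A_{\bar{\lambda},\F})^{\oplus m}$.
\end{enumerate}
\end{Cor}
\begin{proof}
Let $s_0$ be the level of the class that defines $z$. The class of level $s_0-pm$ is its shift, so it has least weight $z-pm$. By (\ref{eq:compat}), $\Ifrak$ consists of the labels of levels $s_0-jq$ with $1\leqslant j\leqslant md$. So it is an interval, and Theorem \ref{Thm:main} gives (1).

The space $e_xBe_y$ is concentrated in weight $c(x)-c(y)$. So, for $\beta=-s+\Z$, an ungraded $e_\beta B_\F e_\beta$-module $N$ has exactly one grading of level $s$, the one placing $e_xN$ in weight $s+c(x)$. Hence $\OCat_\F[s]=\OCat_\nu(\A_{\bar{\lambda},\F})^\beta$. Since $p$ is prime to $d$, the levels $s_0-jq$ meet each class in $\frac1d\Z/\Z$ exactly $m$ times. Now (2) follows from Theorem \ref{Thm:main}.
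\end{proof}

\begin{Rem}
In \cite{L}, the Verma filtration of $P_\F(\tau)$ is truncated before passing to $\Ifrak$. The cut-off is printed there as $\kappa$, and we read it as the upper end of $\Ifrak$. By (F2), this removes nothing when $\Ifrak$ is a union of classes.

Every finite interval for $\leqslant$ inside a block lies in one of our intervals. The highest weight property passes to interval subquotients. So we also obtain that $\tilde{\OCat}(\A_{\lambda',\F})$ is periodic highest weight in the sense of \cite{L}.
\end{Rem}

\subsubsection{The case of $\dim T>1$}
Theorem \ref{Thm:main} applies as it stands, and the strata are the summands $\OCat_\F[s]$ of the reduction of $\OCat^T_\nu(\A_{\bar{\lambda}})$. The equivariant blocks in \cite{L} are defined using all of $\operatorname{Lie}(T)$ rather than $h$ alone. They are direct summands of our blocks, so they inherit all the structures above.

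\subsubsection{Example of $T^*\mathbb{P}^1$ at the singular parameter}
Parts (1) and (2) of Theorem \ref{Thm:main} do not require regularity. Let $A$ be the central reduction of $U(\mathfrak{sl}_2)$ at the singular central character, graded by the root lattice. Then $\Ca_\Q=\Q[h]/(h+\frac12)^2$, so $\Xi$ is one point. We can take $P=A/AA^{>0}$, and $B=\Ring[\epsilon]/(\epsilon^2)$. So the categories $\tilde{\OCat}_\Ifrak$ are standardly stratified with the Verma modules as proper standard objects. Each nonzero stratum is the category of $\F[\epsilon]/(\epsilon^2)$-modules, which is not highest weight.

\end{document}
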